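# A short proof that every star in a convex drawing extends to a plane Hamiltonian subdrawing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergold, Felsner, M. Reddy and Scheucher proved that, for every vertex of a convex drawing of $K_n$, there is a plane Hamiltonian cycle that crosses no edge at that vertex. We give a short, self-contained proof, including the $O(n^2)$ algorithm and the refinement for h-convex drawings. It consists of one lemma about a single crossing and one induction on intervals. It uses convexity only for the triangles through the chosen vertex.

## 1. Introduction

In a *simple drawing* of $K_n$ on the sphere, any two edges share at most one point, which is a common end or a proper crossing. Each triangle bounds two closed discs, its *sides*. A side is *convex* if it contains every edge whose two ends it contains.

Following Arroyo, McQuillan, Richter and Salazar [3], a drawing is *convex* if every triangle has a convex side. It is *h-convex* if one can choose a convex side $S_T$ for each triangle $T$ so that $T'\subseteq S_T$ implies $S_{T'}\subseteq S_T$. The *rotation* at a vertex is the cyclic order in which the edges to the other vertices leave it.

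**Theorem.** *Let $D$ be a simple drawing of $K_n$, $n\ge3$, and let $o$ be a vertex such that every triangle through $o$ has a convex side.*

1. *$D$ has a plane Hamiltonian cycle $C$ that crosses no edge incident to $o$.*
2. *$C$ can be computed from the rotations in $O(n^2)$ time.*
3. *If $D$ is h-convex, then $C$ visits the other vertices in the order of the rotation at $o$.*

In particular, $C$ and the star of $o$ form a plane Hamiltonian subdrawing with $2n-3$ edges.

### Previous work

Rafla [7] conjectured that every simple drawing of $K_n$ has a plane Hamiltonian cycle. Arroyo, Richter and Sunohara [4] proved this for h-convex drawings.

For convex drawings, the Theorem is the main result of Bergold, Felsner, M. Reddy and Scheucher [5]. Their proof studies all *bad edges*, which join consecutive neighbours of $o$ and cross its star. A computer check of the convex drawings on up to seven vertices shows that the bad edges are nested. The vertices are then divided into layers, each with a left and a right block. A recursively defined function selects the edges between the blocks, and eight further lemmas justify the construction.

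The theorem was later published with Orthaber [6, Theorem 4.1]. To my knowledge, that version replaces the computer check by a direct argument and keeps the layered construction. I know of no other proof, and the detailed comparison here is with [5].

There are short proofs of the weaker statement without the star. One is in [6, Section 2], and Aichholzer, Orthaber and Vogtenhuber [2] extended that result to separable drawings. These arguments do not keep the star uncrossed, and the statement with the star is false for separable drawings [2].

### What is new

The contribution is the proof. We isolate a property of intervals of the rotation, called *tameness*, and prove two things about it:

* one crossing with the star makes two intervals tame (Lemma 2);
* a tame interval has a suitable spanning path ending at its last vertex (Lemma 3).

An arbitrary bad edge then gives two tame intervals that cover the rotation, and we join their paths. The proof needs no ordering of the bad edges, no layers, and no enumeration or classification of small drawings. The hypothesis is also strictly weaker than convexity (Section 6).

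From [5] we keep the idea of looking at bad edges, rule (D) below, and the zigzag shape of the path. Rule (B) rests on an observation from [3]. Both rules are proved here.

## 2. Notation and elementary rules

Let $V$ be the set of vertices other than $o$. Call the edges $ov$ *spokes*. For distinct $a,b\in V$ put

$$X(ab)=\{v\in V:\ ab\text{ crosses the spoke }ov\},$$

and call $ab$ *free* if $X(ab)=\emptyset$. Note that $a,b\notin X(ab)$.

Fix either direction of the rotation at $o$. Let $[a,b]$ be the sequence of vertices from $a$ to $b$ in this direction, and let $(a,b)$ be that sequence without its ends. Two edges on $V$ *alternate* if their four ends are distinct and alternate in the rotation. Since the direction is arbitrary, every statement below also holds in its *mirror* form, with the direction reversed.

Let $S(a,b)$ be the side of the triangle $oab$ that contains the angle at $o$ from $oa$ to $ob$. The other side is $S(b,a)$, and at least one of the two is convex. The spoke of a vertex in $(a,b)$ starts inside $S(a,b)$. It can cross the triangle only at $ab$, and only once. Hence

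$$\text{for } v\in[a,b]:\qquad v\in S(a,b)\iff v\notin X(ab).\tag{1}$$

We also use the standard fact that a simple drawing of $K_4$ has at most one crossing. Indeed, suppose $ab$ crosses $cd$ at $z$. The edge $ac$ and the arcs $cz$ and $za$ form a Jordan curve with $b$ and $d$ on the same side. The edge $bd$ could meet this curve only in a single crossing with $ac$, so it misses the curve. Likewise $ad$ misses $bc$.

**Lemma 1.**

* **(A)** *If $S(a,b)$ is convex and $p,q\in[a,b]\setminus X(ab)$ are distinct, then $X(pq)\subseteq(a,b)$. In particular, $X(ab)\subseteq(a,b)$.*
* **(B)** *If $w\in(a,b)\cap X(ab)$, then $S(a,b)$, $S(a,w)$ and $S(w,b)$ are the unique convex sides of their triangles.*
* **(C)** *If $w\in(a,b)\cap X(ab)$ and $p\in[a,w]\setminus X(ab)$, then $w\in X(pb)$. If $q$ is another vertex of $[a,w]\setminus X(ab)$, then $X(pq)\subseteq(a,w)$.*
* **(D)** *Two free edges that do not alternate do not cross.*

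*Proof.* (A) By (1) and convexity, $pq$ lies in $S(a,b)$, so it crosses neither $oa$ nor $ob$. The spoke of a vertex in $(b,a)$ starts outside $S(a,b)$. If it entered this side it would have to end there, contradicting convexity. So it does not cross $pq$ either.

(B) The crossing of $ab$ and $ow$ is the only crossing in the $K_4$ on $o,a,w,b$. By (1), therefore, $w\in S(b,a)$, $b\in S(w,a)$ and $a\in S(b,w)$. The edge $ow$ leaves the first of these sides and $ab$ leaves the other two. So none of them is convex, and their opposite sides are.

(C) The piece of $ow$ from $o$ to $ab$ cuts the convex side $S(a,b)$ into two parts. One part contains $b$. The other contains $p$ and $q$, because their spokes start in it and never leave it. The edges $pb$ and $pq$ stay in $S(a,b)$. Hence $pb$ crosses the cut, while $pq$, which cannot cross the cut twice, stays in its own part. The spokes of vertices in $(w,b)$ meet $S(a,b)$ only in the part containing $b$. With (A), this gives $X(pq)\subseteq(a,w)$.

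(D) Adjacent edges do not cross, so let the edges be $ab$ and $pq$ with $p,q\in(a,b)$. By (1), $p$ and $q$ lie inside $S(a,b)$, so $pq$ crosses the triangle $oab$ an even number of times. It crosses no spoke, and it crosses $ab$ at most once. Hence it does not cross $ab$. ∎

The existence proof uses no further topology.

## 3. Tame intervals

Call an interval $[a,b]$ **tame** if

$$X(pq)\subseteq(p,b)\qquad\text{whenever $p$ precedes $q$ in }[a,b].$$

**Lemma 2.** *If $w\in(x,y)\cap X(xy)$, then $[x,w]$ is tame.*

*Proof.* Let $p$ precede $q$ in $[x,w]$. If $S(p,q)$ is convex, then (A) gives $X(pq)\subseteq(p,q)\subseteq(p,w)$. So assume that $S(p,q)$ is not convex. Then $S(q,p)$ is convex.

First, $S(p,y)$ is convex. If $p\in X(xy)$, this follows from (B). Otherwise (C) gives $w\in X(py)$, and it again follows from (B).

Next, $q\notin X(py)$, since otherwise (B) would make $S(p,q)$ convex. So (A), applied to $S(p,y)$, gives

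$$X(pq)\subseteq(p,y).$$

Thus $x,y\in[q,p]\setminus X(pq)$. Now (A), applied to $S(q,p)$, gives $X(xy)\subseteq(q,p)$. In particular,

$$p,q\notin X(xy).\tag{2}$$

By (C), $X(pq)\subseteq(x,w)$. Therefore $X(pq)\subseteq(p,y)\cap(x,w)=(p,w)$. ∎

Call a path in $V$ *clean* if its edges are free and no two of them alternate. By (D), a clean path together with all the spokes is plane.

**Lemma 3.** *Every tame interval $[a,b]$ is the vertex set of a clean path with $b$ as an end.*

*Proof.* Label the interval by consecutive integers and use induction on its length. The case $a=b$ is trivial. Otherwise put $c=b-1$.

Suppose that no edge within $[a,c]$ crosses $oc$. Then $[a,c]$ is tame. The edge $cb$ is free, since $X(cb)\subseteq(c,b)=\emptyset$. Append it to the path given by induction.

Otherwise choose $a\le x<y<c$ with $c\in X(xy)$ and with $x$ as large as possible. Then $[x+1,c]$ is tame, so by induction it has a clean spanning path $P$ with end $c$. Extend $P$ by

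$$Q=c,\ x,\ x-1,\ \dots,\ a,\ b.$$

The edges of $Q$ join cyclically consecutive members of $\{a,\dots,x,c,b\}$, and $P$ has all its vertices in $[x+1,c]$. So no two edges of $P\cup Q$ alternate.

It remains to show that the edges of $Q$ are free. We have $c\in(y,x)\cap X(xy)$. The mirror form of Lemma 2 therefore says that $X(pq)\subseteq(c,q)$ whenever $p$ precedes $q$ in

$$[c,x]=c,\ b,\ \dots,\ a,\ \dots,\ x.$$

This gives two bounds on $X(e)$ for each edge $e$ of $Q$:

| edge $e$ | from tameness of $[a,b]$ | from Lemma 2 |
|---|---|---|
| $\{x,c\}$ | $(x,b)$ | $(c,x)$ |
| $\{i,i+1\}$, $a\le i<x$ | $(i,b)$ | $(c,i+1)$ |
| $\{a,b\}$ | $(a,b)$ | $(c,a)$ |

Since $b=c+1$, the two intervals in each row are disjoint. Hence $X(e)=\emptyset$. ∎

## 4. The Hamiltonian cycle

*Proof of part 1.* It suffices to find a clean path through all of $V$. The spokes to its two ends then close it to the required cycle. Put $m=n-1$.

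If at most one edge between cyclically consecutive vertices is not free, label $V$ by $1,\dots,m$ in rotation order so that the exception, if any, is $\{1,m\}$. The path $1,2,\dots,m$ is clean.

Otherwise choose any such labelling in which $\{1,m\}$ is not free, and choose any $w\in X(1m)$. By Lemma 2, the interval $1,2,\dots,w$ is tame. So is the interval $m,m-1,\dots,w$, with respect to the reversed direction. Lemma 3 gives a clean spanning path of each, with end $w$. The two intervals share only $w$, so the union of the two paths is a clean path through $V$. ∎

## 5. The algorithm and the h-convex case

*Proof of part 2.* As in [5], we use the standard fact that the rotations restricted to four vertices determine which edges on those vertices cross. After tabulating the position of each vertex in each rotation, in $O(n^2)$ time, a crossing test takes constant time. Testing all edges between consecutive vertices against all spokes takes $O(n^2)$ time. This finds the labelling and, if needed, $w$.

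The following loop lists the path of Lemma 3, starting from $b$.

```
output b
while a < b:
    b := b - 1
    while the edge ay crosses the spoke ob for some y with a < y < b:
        output a
        a := a + 1
    output b
```

To verify this, use the notation of Lemma 3. In its first case the inner test fails at once, and the loop outputs $c$.

In its second case, let $i\in[a,x]$. Tameness gives $i\notin X(xy)$, so the mirror form of (C) gives $c\in X(iy)$. The inner test therefore succeeds at $a,\dots,x$. It fails at $x+1$, by the choice of $x$. Thus the loop outputs $a,\dots,x,c$ and continues with $[x+1,c]$, as required.

Each inner test takes $O(n)$ time and is followed by the output of a new vertex. The total time is $O(n^2)$. ∎

*Proof of part 3.* Let $D$ be h-convex. We show that the first case of Section 4 applies. Suppose instead that $w\in X(1m)$ and that an edge $pq$ with $1\le p<q=p+1\le m$ is not free. After reversing the labelling if necessary, $q\le w$.

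Since $(p,q)$ is empty, (A) shows that $S(p,q)$ is not convex. The proof of Lemma 2, with $x=1$ and $y=m$, then yields (2), that is, $p,q\notin X(1m)$. By (1), the vertices $o,p,q$ lie in $S(1,m)$. By (B), this is the only convex side of its triangle. So it is the chosen side, and it contains the triangle $opq$.

By h-convexity, some convex side of $opq$ is contained in $S(1,m)$. But $S(p,q)$ is not convex, and $S(q,p)$ contains the angle from $om$ to $o1$, which lies outside $S(1,m)$. This is a contradiction. ∎

## 6. The hypothesis is weaker than convexity

Take a simple $x$-monotone drawing of $K_{n-1}$ in the plane. Add $o$ at infinity, with downward vertical rays as spokes. The resulting drawing is simple.

For each edge $ab$, the side of $oab$ below $ab$ is convex. Indeed, it contains the spoke of each of its vertices. Any other edge between two of its vertices stays in the vertical strip of $ab$, and cannot rise above $ab$ without sharing two points with it. So $o$ satisfies the hypothesis of the Theorem.

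The drawing need not be convex: the twisted drawing of $K_5$ is not convex [3] and has an $x$-monotone realization [1, Section 2].
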